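\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BQ{\mathbb{Q}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BD{\mathbb{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\norm[1]{\Vert #1\Vert}

\title{Extension properties of all orders\\ for the Hardy spaces $H^p$, $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
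\maketitle

\begin{abstract}
Suppose that $0<p<q\le 1$ and that $Y$ is a $q$-Banach space. We prove that
$\Ext^n(H^p,Y)=0$ for every $n\ge1$ in the category of quasi-Banach spaces.
Here $H^p$ is the Hardy space of $\BR^d$, of the disc or polydisc, or, for $p$
near $1$, of a space of homogeneous type. It follows that $H^p$ is a $K$-space
in the sense of Kalton, that the boundedness of quasilinear maps can be tested
on atoms, and that the dual of an exact complex of Hardy spaces is exact,
although the Hahn--Banach theorem fails in $H^p$. The result is a counterpart
for Hardy spaces of the Clausen--Scholze vanishing theorem for spaces of
$\ell^p$-measures. Among $p$-Banach spaces $Y$, the convexity assumption is
also necessary.
\end{abstract}

\section{Introduction}

Suppose that $p$ is in $(0,1]$ and that $Y$ is a $p$-Banach space. A linear map
with values in $Y$, defined on finite linear combinations of $(p,2)$-atoms and
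uniformly bounded on these atoms, extends to a bounded operator on $H^p$. The
reason is that finite and infinite atomic decompositions give equivalent
quasi-norms. M.~Bownik \cite{Bow} showed that this is not a formal matter. For
the positive results on $\BR^d$ see \cite{MSV,YZ,RV}. G.~Mauceri and S.~Meda
\cite{MM} settled the case $p=1$ on all spaces of homogeneous type by duality,
and left aside the case $p<1$. For $p$ near $1$ this was later treated in
\cite{HHLLYY}.

Duality arguments meet a basic obstacle when $p<1$. The dual of $H^p$ separates
points, but P.~Duren, B.~Romberg and A.~Shields \cite{DRS} proved that the
Hahn--Banach theorem fails in $H^p$. The obstructions to extending operators, or
to dualising exact sequences, lie in the groups $\Ext^n(X,Y)$ of classes of
exact sequences of quasi-Banach spaces
\begin{equation}\label{f: yoneda}
0\to Y\to Z_n\to\dots\to Z_1\to X\to0 .
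\end{equation}
The first group vanishes exactly when every approximately linear map from $X$ to
$Y$ is close to a linear one. If this holds for scalar $Y$, then $X$ is called a
\emph{$K$-space}.

N.~Kalton \cite{K} proved that $\Ext^1(\ell^p,Y)=\Ext^1(L^p,Y)=0$ when $Y$ is a
$q$-Banach space and $q>p$. The space $c_0$ is a $K$-space \cite{KR}, whereas
$\ell^1$ is not \cite{K,Ri}, and neither are the Schatten classes $S^p$ with
$p<1$ \cite{Ca}. Higher degrees are much harder. The theorem of D.~Clausen and
P.~Scholze on which the theory of liquid vector spaces rests
\cite[Lecture~IX]{S} is the analogue in all degrees of Kalton's result for
$\ell^p$. It concerns spaces of $\ell^p$-measures, in the category of condensed
abelian groups; see also \cite{CCG,TA} for higher extensions of quasi-Banach
spaces.

In this paper we prove that
\begin{equation}\label{f: main}
\Ext^n(H^p,Y)=0\qquad\forall n\ge1
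\end{equation}
whenever $Y$ is a $q$-Banach space and $0<p<q\le1$ (Theorem~\ref{t: main}). Thus
$Y$ may be any Banach space, or any $L^s$ or $H^s$ with $s>p$. The result holds
for every $p<1$ on $\BR^d$ and on polydiscs, and in the range of \cite{HHLLYY}
on spaces of homogeneous type. As far as we know, it is new even for the disc,
$n=1$ and scalar $Y$.

Degree one gives a nonlinear form of the extension principle for atoms. The
higher degrees give a substitute for the Hahn--Banach theorem: in an exact
complex $\dots\to X_1\to X_0\to0$ of Hardy spaces, every functional on any of
the kernels extends, and the dual complex is exact. We also show that the
hypotheses cannot be dropped. For a $p$-Banach space $Y$, (\ref{f: main}) holds
\emph{only if} $Y$ has an equivalent $q$-norm with $q>p$. Moreover, neither
$H^1$ nor the Coifman--Weiss space $H^{1/2}$ on the line is a $K$-space.

The arguments for $\ell^p$ and $L^p$ cut a function into pieces with disjoint
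supports, on which the $p$-th power of the quasi-norm is additive. No such
additivity is available for the wavelet coefficients of a function in $H^p$,
which contains copies of $\ell^2$. In its place we prove a finite decomposition
theorem (Lemma~\ref{l: splitting}). After a bounded number of wavelets is
removed, the others may be divided into $N$ classes, so that each of finitely
many given functions is cut into $N$ pieces of relative size $CN^{-1/p}$. The
essential point is that $C$ does not depend on the number of functions.

The homological part of the proof owes its main ideas to Clausen and Scholze.
From \cite[Lecture~IX]{S} we take the passage to a quotient by a discrete
subgroup, the comparison of inner and outer sums in a universal complex, and the
induction on the degree through fibre powers. We carry out this scheme for
bounded, possibly discontinuous, cochains. This allows us to work over the real
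numbers, without condensed sets or rings of Laurent series, and no result of
\cite{S} is assumed. We use Eilenberg--Mac\,Lane complexes instead of the
Breen--Deligne resolution; J.~Commelin made a similar replacement in the formal
verification of the Clausen--Scholze theorem.

\section{Notation and background information}\label{s: notation}

A complete quasi-normed space is an \emph{$r$-Banach space}, $0<r\le1$, if
$\norm{\cdot}^r$ is subadditive. By the Aoki--Rolewicz theorem, every
quasi-Banach space is isomorphic to an $r$-Banach space for all small $r$
\cite{KPR}. We write $\cL(X,Y)$ for the bounded operators from $X$ to $Y$.

We denote by $\Ext^n(X,Y)$ the group of Yoneda classes of exact sequences
(\ref{f: yoneda}), and by $\Ext^n_r(X,Y)$ the group formed in the same way from
$r$-Banach spaces only. These are additive functors with the usual long exact
sequences \cite{Bu,CCG}. The spaces $\ell^r(J)$ are projective among $r$-Banach
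spaces. Hence, if $\dots\to P_1\to P_0\to X\to0$ is exact and $P_j=\ell^r(J_j)$,
then $\Ext_r^n(X,Y)$ is the $n$-th cohomology group of $\cL(P_\bullet,Y)$. Since
(\ref{f: yoneda}) involves finitely many spaces, $\Ext^n(X,Y)$ vanishes if
$\Ext^n_r(X,Y)$ does for all small $r$.

\begin{remark}\label{r: complex}
It suffices to prove vanishing over the real field. Indeed, a resolution by
complex $\ell^r$ spaces is also a real projective resolution, and
$T\mapsto\frac12\bigl(T-iT(i\,\cdot)\bigr)$ projects the complex of real linear
operators onto that of complex linear ones. Scalars are real until the end of
Section~\ref{s: main}.
\end{remark}

\subsection*{Sequence spaces}

A \emph{sequence space} on a set $I$ is an $r$-Banach space $X$ of functions on
$I$, for some $r$, with the following properties. The unit vectors $e_\alpha$
have norm one and span a dense subspace, and if $x\in X$ and $|y|\le|x|$, then
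$y\in X$ and $\norm y\le\norm x$.

\begin{definition}
A sequence space $X$ is \emph{$p$-splitting} if there is a constant $C_0$ with
the following property. For all positive integers $N$ and $l$ there is $D$ such
that, for any $x_1,\dots,x_l$ in $X$, the set $I$ has a partition
$S,A_1,\dots,A_N$ with $\#S\le D$ and
\[
\norm{\one_{A_i}x_j}\le C_0\,N^{-1/p}\,\norm{x_j}\qquad\forall i,j .
\]
\end{definition}

\begin{definition}
A countable indexed family $(Q_\alpha)$ of sets of finite positive measure is
\emph{regular} if any two of them are disjoint or nested, and there is $\kappa$
such that
\[
\#\{\beta: Q_\alpha\subseteq Q_\beta,\ \mu(Q_\beta)\le3\,\mu(Q_\alpha)\}
\le\kappa\qquad\forall\alpha .
\]
Inclusions are understood up to null sets. Given $t$ regular families, indexed
by $I_1,\dots,I_t$, set $I=I_1\times\dots\times I_t$ and
$R_\alpha=Q_{\alpha_1}\times\dots\times Q_{\alpha_t}$, and write $\mu$ also for
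the product measure. The \emph{model space} $f_p$ is the sequence space on $I$
defined by
\[
\norm{x}=\norm{g(x)}_{L^p(\mu)},\qquad
g(x)=\Bigl(\sum_\alpha|x_\alpha|^2\,\mu(R_\alpha)^{-2/p}\,
\one_{R_\alpha}\Bigr)^{1/2}.
\]
\end{definition}

By a \emph{Hardy space of exponent $p$}, $0<p<1$, we mean one of the following.
Each is known to be isomorphic to a model space, or to its complexification.
\begin{itemize}
\item[(a)] The real Hardy space $H^p(\BR^d)$. The isomorphism is given by
wavelet coefficients \cite[Ch.~7]{FJW}. Here $t=1$ and the family consists of
the dyadic cubes, each listed $2^d-1$ times.
\item[(b)] The holomorphic Hardy space $H^p(\BD^d)$ of the polydisc, $d\ge1$
\cite{Wo,KLW}. Here $t=d$ and each family consists of the supports of the Haar
functions on $[0,1]$.
\item[(c)] The atomic space $H^p(M)$ of \cite{CW}, where $M$ is a space of
homogeneous type of infinite measure without point masses, and
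$\omega/(\omega+\eta)<p<1$. Here $\omega$ is the upper dimension of $M$ and
$\eta$ is the H\"older exponent of the wavelets of \cite{AH}. The isomorphism is
given by wavelet coefficients \cite[Section~6]{HHLLYY}. The family consists of
the dyadic cubes whose centres are not centres in the previous generation.
\end{itemize}
The last family is regular. Indeed, each of its cubes $Q$ has a sibling, so by
doubling the parent of $Q$ has measure at least $(1+c)\mu(Q)$ for a fixed $c>0$.

\begin{remark}\label{r: colour}
Suppose that $0\le b_{j,\nu}\le\tau:=1/(2lN^2)$ and $\sum_\nu b_{j,\nu}\le1$ for
$j=1,\dots,l$. Then the indices $\nu$ may be given $N$ colours so that, for each
$j$, the sum of the $b_{j,\nu}$ over each colour is at most $2/N$. To see this,
choose the colours independently and uniformly. Each of the $lN$ sums has mean
at most $1/N$ and variance at most $\tau/N$, so it exceeds $2/N$ with
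probability at most $\tau N=1/(2lN)$.

In particular, $\ell^r(J)$ is $r$-splitting for every set $J$. Given unit
vectors $x_1,\dots,x_l$, put in $S$ the at most $l/\tau$ indices at which some
$|x_j|^r$ exceeds $\tau$, and colour the others.
\end{remark}

\begin{lemma}\label{l: splitting}
Every model space $f_p$, $0<p<1$, is $p$-splitting.
\end{lemma}

\begin{proof}
We may assume that $\norm{x_j}\le1$ and aim at
$\norm{\one_{A_i}x_j}^p\le C/N$. Choose a finite product set $I'\subseteq I$ off
which each $x_j$ has norm at most $N^{-1/p}$. The indices outside $I'$ may be
added to $A_1$ at the end, so we assume that $I$ is finite. A finite family of
nested or disjoint sets has the same joint distribution as a family of nested or
disjoint intervals. Hence we may also assume that the $R_\alpha$ are rectangles
in $\BR^t$ and that $\mu$ is Lebesgue measure.

Let $\nu_j$ be the measure with density $g(x_j)^p$, which has mass at most $1$,
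and let $\tau$ be as in Remark~\ref{r: colour}. For each $s\le t$, cut the
$s$-th axis into at most $G=\lceil l/\tau\rceil$ intervals, called \emph{gaps},
so that the slab $\{y:y_s\in\Gamma\}$ over each gap $\Gamma$ has mass at most
$\tau$ for $\sum_j\nu_j$. By Remark~\ref{r: colour} we may colour the gaps so
that the union $U_{s,i}$ of the slabs of colour $i$ satisfies
\begin{equation}\label{f: slabs}
\nu_j(U_{s,i})\le2/N\qquad\forall s,i,j .
\end{equation}

Call an interval $Q$ of the $s$-th family \emph{good} if some gap covers at
least a third of it, and \emph{bad} otherwise. If $Q$ is bad, then the first and
the last cut points $u$ and $v$ in $Q$ satisfy $v-u>|Q|/3$. The bad intervals
with a given pair $(u,v)$ are nested, and their lengths lie between $v-u$ and
$3(v-u)$. By regularity there are at most $\kappa$ of them. Let $S$ be the set
of all $\alpha$ such that every side of $R_\alpha$ is bad. Then
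$\#S\le(\kappa G^2)^t$, a bound that does not depend on the $x_j$.

For $\alpha\notin S$ choose a good side of $R_\alpha$ and a gap that covers a
third of it. Let $E_\alpha$ be the part of $R_\alpha$ in the slab over this gap.
Put $\alpha$ in $A_{s,i}$ if the side is the $s$-th one and the gap has
colour~$i$. Then $E_\alpha\subseteq U_{s,i}$ and
$\one_{R_\alpha}\le3\,\mathcal M_s\one_{E_\alpha}$, where $\mathcal M_s$ is the
uncentred maximal operator in the $s$-th variable.

Fix $j$ and $a\in(0,p)$, and write
$c_\alpha=|x_{j,\alpha}|\,\mu(R_\alpha)^{-1/p}$. The Fefferman--Stein inequality
\cite{FS} states that $\mathcal M_s$ is bounded on $L^{p/a}(\ell^{2/a})$. With
sums over $A_{s,i}$, it gives
\begin{align*}
\norm{\one_{A_{s,i}}x_j}^p
&\le C\int\Bigl(\sum_\alpha
\bigl[\mathcal M_s(c_\alpha^a\one_{E_\alpha})\bigr]^{2/a}\Bigr)^{p/2}\\
&\le C\int\Bigl(\sum_\alpha c_\alpha^2\,\one_{E_\alpha}\Bigr)^{p/2}
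\le C\,\nu_j(U_{s,i}).
\end{align*}
By (\ref{f: slabs}), the sets $A_i=\bigcup_sA_{s,i}$ have the required property,
with a constant that depends only on $p$ and $t$.
\end{proof}

\subsection*{A universal complex}

For an abelian group $A$, let $\widetilde\BQ[A]$ be the rational vector space
generated by symbols $[a]$, $a\in A$, with the only relation $[0]=0$. A
\emph{universal map} from $\widetilde\BQ[A^u]$ to $\widetilde\BQ[A^v]$ is one of
the form
\[
[a]\mapsto\sum_\nu c_\nu\,[M_\nu a],
\]
where the sum is finite, and the rational numbers $c_\nu$ and the integer
matrices $M_\nu$ do not depend on $A$. Let $e\in(\BZ^u)^u$ be the tuple of basis
vectors. Every element of $A^u$ is the image of $e$ under a unique homomorphism
$\BZ^u\to A$. Hence a universal map is determined by its value at $[e]$, and
this value may be prescribed freely.

Fix an integer $m\ge2$. We denote by $\sigma$ and $\pi_1,\dots,\pi_N$ the sum
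map and the coordinate projections from $A^N$ to $A$.

\begin{lemma}\label{l: complex}
There are positive integers $n_0=1,n_1,n_2,\dots$ and a chain complex
$F_k(A)=\widetilde\BQ[A^{n_k}]$, with universal differentials $\partial$, such
that
\begin{itemize}
\item[\rm(i)] for every $n$ the sequence
$F_m(\BZ^n)\to\dots\to F_0(\BZ^n)\to\BQ^n\to0$ is exact, where the map onto
$\BQ^n$ is $[a]\mapsto a$;
\item[\rm(ii)] for all positive integers $N$ and $\Lambda$ there are universal
maps $h:F_k(A^N)\to F_{k+1}(A)$, $0\le k<m$, such that in these degrees
\[
\sigma_*-\frac1\Lambda\sum_{i=1}^N(\Lambda\pi_i)_*=\partial h+h\partial ,
\]
the last term being absent for $k=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K(A,m)$ be the Eilenberg--Mac\,Lane simplicial group given by the Dold--Kan
correspondence \cite[\S8.4]{We}. Its group of $j$-simplices is
$A^{\binom jm}$, and its face maps are integer matrices independent of $A$. Let
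$F_k(A)$ be the term of degree $m+k$ in its rational chain complex relative to
the base point. It is classical that $H^*(K(\BZ^n,m);\BQ)$ is the free graded
commutative algebra on $n$ generators of degree $m$ \cite[\S15]{FHT}. So the
homology vanishes in degrees strictly between $m$ and $2m$. In degree $m$ it is
identified with $\BQ^n$ by the Hurewicz theorem. This proves (i).

The left hand side in (ii) is a chain map $\psi$, and in degree $0$ its
composition with $[a]\mapsto a$ vanishes. Suppose that $h$ has been defined in
degrees less than $k$. Take $A=\BZ^{Nn_k}$ and let $e$ be the tuple of basis
vectors. Then $(\psi-h\partial)[e]$ is a cycle of the complex in (i), so it
equals $\partial\xi$ for some $\xi$. Define $h$ in degree $k$ by $h[e]=\xi$.
\end{proof}

Fix $r$ in $(0,1]$ and a $q$-Banach space $Y$. A \emph{normed group} is an
abelian group $A$ with a function $\norm\cdot:A\to[0,\infty)$ such that
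\[
\norm{a+b}^r\le\norm a^r+\norm b^r,\qquad
\norm{na}\le|n|\,\norm a\qquad\forall a,b\in A\quad\forall n\in\BZ .
\]
Unless stated otherwise, powers of $A$ carry the maximum norm. Let $C^k(A)$ be
the space of all functions $f:A^{n_k}\to Y$ that vanish at $0$ and are bounded
on bounded sets, and let $C^{-1}(A)=0$. We regard $f$ as a $\BQ$-linear map on
$F_k(A)$, set $\delta f=f\circ\partial$, and write $\cH^k(A)$ for the cohomology
of the resulting complex. For $c>0$ define
\[
|f|_c=\sup\{\norm{f(a)}^q:\norm a\le c\},\qquad
[f]_c=\inf\{|f-\delta g|_c: g\in C^{k-1}(A)\}.
\]
Both quantities are finite, subadditive, homogeneous of degree $q$ and
nondecreasing in $c$. If $U$ is a universal map, then
\begin{equation}\label{f: universal}
|f\circ U|_c\le C\,|f|_{Cc},
\end{equation}
where $C\ge1$ depends only on $U$, $q$ and $r$.

\begin{remark}\label{r: additive}
Pull-backs by bounded homomorphisms commute with $\delta$. By
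Lemma~\ref{l: complex}~(ii) with $N=2$ and $\Lambda=1$, we have
$(u+v)^*=u^*+v^*$ on $\cH^k$ for $k<m$, so $\cH^k$ is an additive functor. By
Lemma~\ref{l: complex}~(i), $\cH^0(A)$ consists of the additive functions in
$C^0(A)$. In particular $\cH^0(X)=\cL(X,Y)$ for every $r$-Banach space $X$.
\end{remark}

\begin{lemma}\label{l: descent}
Let $(A_j)_{j\ge-1}$ be an augmented simplicial normed group, with bounded face
homomorphisms $d_0,\dots,d_j:A_j\to A_{j-1}$. Suppose that there are maps
$\theta:A_{j-1}\to A_j$, $j\ge0$, not necessarily additive, that fix $0$, take
bounded sets to bounded sets and satisfy $d_0\theta=\id$ and
$d_{i+1}\theta=\theta d_i$. Set $\Delta=\sum_i(-1)^id_i^*$, and $\theta^*=0$ on
$C^k(A_{-1})$. Then
\begin{equation}\label{f: contraction}
\Delta\theta^*+\theta^*\Delta=\id\quad\hbox{on }C^k(A_j),\quad j\ge-1 .
\end{equation}
Moreover, there is a first quadrant spectral sequence converging to
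$\cH^{j+k}(A_{-1})$ in which $E_2^{j,k}$ is the $j$-th cohomology group of
$\cH^k(A_0)\to\cH^k(A_1)\to\cdots$.
\end{lemma}

\begin{proof}
We have $\theta^*\Delta=\sum_i(-1)^i(d_i\theta)^*
=\id-\sum_i(-1)^i(\theta d_i)^*$, which is (\ref{f: contraction}). So each row
of the double complex $(C^k(A_j))_{j,k\ge0}$ is a resolution of $C^k(A_{-1})$,
and the total cohomology is $\cH^*(A_{-1})$. Taking cohomology first with
respect to $\delta$ gives the spectral sequence \cite[\S5.6]{We}.
\end{proof}

\begin{remark}\label{r: fibre}
Suppose that $\sigma:W\to A$ is a bounded homomorphism with a set-theoretic
section $s$ that fixes $0$ and takes bounded sets to bounded sets. Then the
lemma applies to the \emph{fibre powers} $W_{-1}=A$ and
\[
W_j=\{(w_0,\dots,w_j)\in W^{j+1}:\sigma w_0=\dots=\sigma w_j\}.
\]
For $j=0$ we take $d_0=\sigma$ and $\theta=s$. For $j\ge1$ the face $d_i$ omits
$w_i$, and $\theta(w_0,\dots,w_{j-1})=(s(\sigma w_0),w_0,\dots,w_{j-1})$.
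\end{remark}

\section{The main result}\label{s: main}

Throughout this section $0<p<q\le1$. We first treat groups whose elements can be
cut into small pieces with no exceptional part. Fix $C_1>0$ and write
$\gamma_N=C_1N^{-1/p}$. Let $\cG$ be the class of normed groups $A$ with the
following property. For all $N$ and $l$ there is $D$ such that, for any
$a_1,\dots,a_l$ in $A$, there are endomorphisms $T_1,\dots,T_N$ of $A$ with
\begin{equation}\label{f: class}
T_1+\dots+T_N=\id,\qquad
\norm{T_ia_j}\le\max(\gamma_N\norm{a_j},D)\qquad\forall i,j .
\end{equation}
The number $D$ may depend on $A$, but $C_1$ is the same for the whole class.

\begin{proposition}\label{p: key}
Suppose that $0\le k<m$. Then
\begin{itemize}
\item[\rm(i)] there is $K_k\ge1$ such that for every $A$ in $\cG$ and all $c$
larger than a threshold depending on $A$
\[
[f]_c\le K_k\,|\delta f|_{K_kc}\qquad\forall f\in C^k(A);
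\]
\item[\rm(ii)] $\cH^k(A)=0$ for every $A$ in $\cG$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove (i) by induction. Suppose that it holds in all degrees less than $k$;
for $k=0$ nothing is assumed. Fix $A$ in $\cG$ and a positive integer $N$, to be
chosen later. Let $W$ be the group $A^N$ with the norm
\[
\norm w=\max\bigl(\norm{\sigma w},\ \gamma_N^{-1}\max_i\norm{\pi_iw}\bigr).
\]
By (\ref{f: class}) with $l=1$, the map $\sigma:W\to A$ has a section $s$ with
$s(0)=0$ and $\norm{s(a)}\le\max(\norm a,D/\gamma_N)$. Form the fibre powers
$W_j$. Their face maps do not increase norms, and
\begin{equation}\label{f: theta}
|\theta^*f|_c\le|f|_c\qquad\forall c\ge D/\gamma_N .
\end{equation}
Every $W_j$ belongs to $\cG$. Indeed, take finitely many elements of $W_j$.
Apply (\ref{f: class}), with any desired number of pieces, to all their
coordinates in $A$ and to their images under $\sigma$, and let the endomorphisms
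act coordinatewise. They preserve $W_j$ and commute with $\sigma$, so
(\ref{f: class}) holds in $W_j$ with the same $C_1$ and a larger $D$.

We claim that for $0\le i\le k$ and $j\ge-1$ there is $B_{i,j}\ge1$,
\emph{independent of $A$ and $N$}, such that for all large $c$
\begin{equation}\label{f: claim}
\inf_{u\in C^i(W_{j-1})}[f-\Delta u]_c\le B_{i,j}\,[\Delta f]_{B_{i,j}c}
\qquad\forall f\in C^i(W_j).
\end{equation}
Here $u=0$ if $j=-1$. The threshold for $c$ may depend on $A$, $N$, $i$ and $j$,
but not on $f$.

We argue by induction on $i$. If $i=0$, take $u=\theta^*f$ and use
(\ref{f: contraction}) and (\ref{f: theta}). Suppose that $i\ge1$. Take any $g$
in $C^{i-1}(W_{j+1})$ and set $e=\Delta f-\delta g$. Then
$\delta\Delta g=-\Delta e$. Since $i-1<k$ and $W_{j+2}$ is in $\cG$, we have for
large $c$
\[
[\Delta g]_c\le K_{i-1}\,|\Delta e|_{K_{i-1}c}
\le(j+3)\,K_{i-1}\,|e|_{K_{i-1}c}.
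\]
Let $C$ be the constant in (\ref{f: universal}) for the coboundary on $C^{i-1}$,
and let $\varepsilon>0$. By (\ref{f: claim}) for the pair $(i-1,j+1)$ we may
write
\[
g=\Delta v+\delta g'+e',\qquad |e'|_{Cc}\le B'\,|e|_{B'Cc}+\varepsilon,
\]
where $v\in C^{i-1}(W_j)$ and $B'=(j+3)K_{i-1}B_{i-1,j+1}$. It follows that
$\Delta(f-\delta v)=e+\delta e'$. With $u=\theta^*(f-\delta v)$, formula
(\ref{f: contraction}) gives
\[
f-\Delta u-\delta v=\theta^*(e+\delta e').
\]
Therefore
\[
[f-\Delta u]_c\le|e|_c+C\,|e'|_{Cc}\le(1+CB')\,|e|_{B'Cc}+C\varepsilon .
\]
Taking the infimum over $g$ and $\varepsilon$ proves (\ref{f: claim}) with
$B_{i,j}=1+CB'$.

For $i=k$ and $j=-1$ the claim says that, for large $c$,
\begin{equation}\label{f: up}
[f]_c\le B\,[\sigma^*f]_{Bc}\qquad\forall f\in C^k(A),
\end{equation}
with $B$ independent of $A$ and $N$. Let $\Lambda$ be the integer part of
$1/(B\gamma_N)$. It grows like $N^{1/p}$, and $q>p$. So we may now fix $N$,
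independently of $A$, such that
\[
\Lambda\ge1\qquad\hbox{and}\qquad BN\Lambda^{-q}\le1/2 .
\]
By Lemma~\ref{l: complex}~(ii),
\[
\sigma^*f=\frac1\Lambda\sum_{i=1}^N(\Lambda\pi_i)^*f
+(\delta f)\circ h+\delta(f\circ h),
\]
without the last term if $k=0$. The homomorphism $\Lambda\pi_i$ maps the ball of
radius $Bc$ in $W$ into the ball of radius $c$ in $A$, whence
$[(\Lambda\pi_i)^*f]_{Bc}\le[f]_c$. Since $\gamma_N\le1$, the norm of $W$
dominates the maximum norm. Thus (\ref{f: universal}) gives
$|(\delta f)\circ h|_{Bc}\le C'|\delta f|_{C'Bc}$, with $C'$ independent of $A$.
Inserting these bounds in (\ref{f: up}), we obtain
\[
[f]_c\le BN\Lambda^{-q}\,[f]_c+BC'\,|\delta f|_{C'Bc}.
\]
As $[f]_c$ is finite, (i) follows with $K_k=2BC'$.

Next we prove (ii). Suppose that $\delta f=0$. By (i), $[f]_c=0$ for every $c$,
which settles the case $k=0$. If $k\ge1$, write $K=K_{k-1}$, and let $c_n$
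increase to infinity, starting above the threshold in degree $k-1$. Choose $g_n$
with $|f-\delta g_n|_{Kc_n}\le2^{-n}$. By (i),
$[g_{n+1}-g_n]_{c_n}\le2^{1-n}K$. Adding coboundaries to $g_2,g_3,\dots$ in
turn, we arrange that $|g_{n+1}-g_n|_{c_n}\le2^{2-n}K$. Since $Y$ is complete,
$g_n$ converges uniformly on bounded sets to some $g$ in $C^{k-1}(A)$, and
$\delta g=f$.
\end{proof}

\begin{proposition}\label{p: sequence}
If the $r$-Banach sequence space $X$ is $p$-splitting, then $\cH^k(X)=0$ for
$1\le k<m$.
\end{proposition}

\begin{proof}
Let $L=\BZ^{(I)}$ be the subgroup of finitely supported integer sequences, with
the norm of $X$, and give $X/L$ the quotient norm.

First we show that $\cH^k(X/L)=0$ for $k<m$. An element of $X$ has only finitely
many coordinates of modulus greater than $1/2$. So every class has a
representative with coordinates in $[-1/2,1/2]$, and this representative has the
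least norm in its class. Given such representatives $x_1,\dots,x_l$, take the
partition $S,A_1,\dots,A_N$ given by the splitting property. Multiplication by
the indicators of $A_1\cup S,A_2,\dots,A_N$ defines endomorphisms of $X/L$ whose
sum is the identity. Since $\norm{\one_Sx_j}^r\le\#S$, they satisfy
(\ref{f: class}) with $C_1=2^{1/r}C_0$. Now apply Proposition~\ref{p: key}~(ii).

Next we show that $\cH^k(L)=0$ for $1\le k<m$. Observe that \emph{the elements
of a bounded subset of $L$ have bounded coordinates and supports of bounded
size}. Indeed, suppose that $x\in L$ and $\norm x\le c$, and choose $N$ with
$C_0N^{-1/p}c<1$. The pieces $\one_{A_i}x$ are integer sequences of norm less
than $1$, so they vanish, and $x$ is supported in $S$.

For a totally ordered set $J$, augment the complex $F_k(\BZ^{(J)})$ by
$F_{-1}=\BQ^{(J)}$. We construct $\BQ$-linear maps $\chi_k:F_k\to F_{k+1}$,
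$-1\le k<m$, which commute with the maps induced by increasing injections of
ordered sets, and satisfy
\[
\partial\chi_k+\chi_{k-1}\partial=\id\qquad(\chi_{-2}=0).
\]
Set $\chi_{-1}e_\alpha=[e_\alpha]$. For $k\ge0$, every nonzero $x$ in
$(\BZ^{(J)})^{n_k}$ is uniquely of the form $\iota x'$, where $\iota$ is induced
by an increasing injection of some $\{1,\dots,n\}$ into $J$, and the supports of
the entries of $x'\in(\BZ^n)^{n_k}$ cover $\{1,\dots,n\}$. For each such $x'$,
the element $[x']-\chi_{k-1}\partial[x']$ is a cycle. By
Lemma~\ref{l: complex}~(i) it is the boundary of some $\xi(x')$ in
$F_{k+1}(\BZ^n)$. Then $\chi_k[x]=\iota_*\xi(x')$ has the required properties.

Now order $I$, and suppose that $f\in C^k(L)$, $\delta f=0$ and $1\le k<m$. Then
$f=g\circ\partial$, where $g=f\circ\chi_{k-1}$. By the observation above, only
finitely many $x'$ occur when $x$ ranges over a bounded set. Also
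$\norm{\iota y}\le\norm y_{\ell^r}$ for all $\iota$ and all $y$ in $\BZ^n$.
Hence $g$ is bounded on bounded sets, and $f$ is a coboundary.

Finally, let $X_j$ be the fibre powers of $X\to X/L$. Representatives of least
norm provide the section required in Remark~\ref{r: fibre}. The normalised
complex of the simplicial group $(X_j)_{j\ge0}$ is the inclusion $L\to X$, in
degrees $1$ and $0$. The homotopy equivalence between a simplicial group and its
normalised complex is given by integer combinations of simplicial operators
\cite[\S8.3]{We}, which are bounded here. Since $\cH^k$ is additive, in the
spectral sequence of Lemma~\ref{l: descent} we have, for $k<m$,
\[
E_2^{0,k}=\ker\bigl(\cH^k(X)\to\cH^k(L)\bigr),\qquad
E_2^{j,k}=0\quad\forall j\ge2 .
\]
Thus all differentials leaving $E^{0,k}$ vanish. For $1\le k<m$ it follows that
$\cH^k(X)=E_2^{0,k}=E_\infty^{0,k}$. This is a quotient of $\cH^k(X/L)=0$.
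\end{proof}

\begin{theorem}\label{t: main}
Suppose that $0<p<q\le1$ and that $Y$ is a $q$-Banach space. Let $X$ be a Hardy
space of exponent $p$ or, more generally, a space isomorphic to a complemented
subspace of a $p$-splitting sequence space. Then
\[
\Ext^n(X,Y)=0\qquad\forall n\ge1 .
\]
\end{theorem}

\begin{proof}
Fix $n\ge1$, $m>n$ and $r<q$. We show that for every $r$-Banach space $X$
\begin{equation}\label{f: comparison}
\Ext_r^n(X,Y)\cong\cH^n(X).
\end{equation}
Let $J$ consist of one unit vector from each line through the origin in $X$. Set
$\Phi X=\ell^r(J)$, and define $\theta:X\to\Phi X$ by
$\theta(\lambda u)=\lambda e_u$ for $u\in J$. Every bounded homogeneous map from
$X$ to an $r$-Banach space is $T\theta$ for a unique bounded operator $T$ on
$\Phi X$. Thus $\Phi$ is left adjoint to the functor that regards operators as
bounded homogeneous maps.

Consider the simplicial object $P_j=\Phi^{j+1}X$, $j\ge-1$, associated with this
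adjunction \cite[\S8.6]{We}. Its faces are $d_i=\Phi^i\epsilon\,\Phi^{j-i}$,
where $\epsilon$ is the operator determined by $\epsilon\theta=\id$. The maps
$\theta:P_{j-1}\to P_j$ satisfy $d_0\theta=\id$ and $d_{i+1}\theta=\theta d_i$.
If all faces of $z\in P_j$ vanish, then the faces of $\theta z$ are
$z,0,\dots,0$. So the augmented normalised complex is exact, and $(P_j)_{j\ge0}$,
with the alternating sums of the faces, is a projective resolution of $X$.

By Remark~\ref{r: colour}, each $P_j$ with $j\ge0$ is $r$-splitting. As $r<q$,
Proposition~\ref{p: sequence} with $r$ in place of $p$ gives $\cH^k(P_j)=0$ for
$1\le k<m$. Also $\cH^0(P_j)=\cL(P_j,Y)$. By Lemma~\ref{l: descent}, $\cH^n(X)$
is therefore the $n$-th cohomology group of $\cL(P_\bullet,Y)$. This proves
(\ref{f: comparison}).

If $X$ is a $p$-splitting sequence space, then (\ref{f: comparison}) and
Proposition~\ref{p: sequence} give $\Ext^n_r(X,Y)=0$ for all small $r$, whence
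$\Ext^n(X,Y)=0$. The conclusion passes to finite direct sums and to complemented
subspaces. For Hardy spaces it now follows from Lemma~\ref{l: splitting} and
Remark~\ref{r: complex}.
\end{proof}

\section{Applications and sharpness}\label{s: applications}

A homogeneous map $\Omega$ from a subspace $\cF$ of $X$ to $Y$ is
\emph{quasilinear} if
\[
\norm{\Omega(f+g)-\Omega f-\Omega g}\le C\,(\norm f+\norm g)
\qquad\forall f,g\in\cF ,
\]
and \emph{trivial} if $\norm{\Omega f-Tf}\le C\norm f$ for some linear, possibly
unbounded, map $T:\cF\to Y$. Suppose that $\cF$ is dense. Then the completion of
$Y\times\cF$ in the quasi-norm $\norm{y-\Omega f}+\norm f$ is an extension of
$X$ by $Y$, which splits if and only if $\Omega$ is trivial \cite{K,KP}.

\begin{corollary}
Suppose that $0<p<q\le1$, that $Y$ is a $q$-Banach space, and that $H^p$ is a
Hardy space of exponent $p$.
\begin{itemize}
\item[\rm(i)] Every quasilinear map from a dense subspace of $H^p$ to $Y$ is
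trivial. In particular, $H^p$ is a $K$-space.
\item[\rm(ii)] In cases {\rm(a)} and {\rm(c)}, let $\cF$ be the space of finite
linear combinations of $(p,2)$-atoms. If $\Omega:\cF\to Y$ is quasilinear and
uniformly bounded on $(p,2)$-atoms, then $\norm{\Omega f}\le C\norm f_{H^p}$ for
all $f$ in $\cF$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is the case $n=1$ of Theorem~\ref{t: main}. In (ii), the linear map $T$
given by (i) is uniformly bounded on atoms. Hence it is bounded, by \cite{YZ}
and \cite[Section~7]{HHLLYY}.
\end{proof}

\begin{corollary}
Let $\dots\to X_2\to X_1\to X_0\to0$ be an exact sequence of bounded operators.
Suppose that each $X_j$ is a finite direct sum, possibly zero, of Hardy spaces
of exponents less than $q$, and that $Y$ is a $q$-Banach space. Then every
bounded operator from $Z_j=\ker(X_j\to X_{j-1})$ to $Y$ extends to $X_j$, and
\[
0\to\cL(X_0,Y)\to\cL(X_1,Y)\to\cL(X_2,Y)\to\cdots
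\]
is exact. In particular, the dual sequence $0\to X_0^*\to X_1^*\to\cdots$ is
exact.
\end{corollary}

\begin{proof}
We have $Z_0=X_0$ and short exact sequences $0\to Z_j\to X_j\to Z_{j-1}\to0$.
From the exactness of
\[
\Ext^n(X_j,Y)\to\Ext^n(Z_j,Y)\to\Ext^{n+1}(Z_{j-1},Y)
\]
and Theorem~\ref{t: main} we obtain, by induction on $j$, that
$\Ext^n(Z_j,Y)=0$ for all $n\ge1$. Hence the sequences
$0\to\cL(Z_{j-1},Y)\to\cL(X_j,Y)\to\cL(Z_j,Y)\to0$ are exact. Splicing them
completes the proof.
\end{proof}

For example, the corollary applies to Koszul complexes. Given finitely many
commuting operators on a complex Hardy space $H^p$, it shows that their Taylor
spectrum contains that of their adjoints on the Banach space $(H^p)^*$.

We conclude with the necessity of the hypotheses.

\begin{theorem}
Let $H^p$ be a Hardy space of exponent $p<1$ and let $Y$ be a $p$-Banach space.
The following are equivalent:
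\begin{itemize}
\item[\rm(i)] $\Ext^n(H^p,Y)=0$ for all $n\ge1$;
\item[\rm(ii)] $\Ext^1(H^p,Y)=0$;
\item[\rm(iii)] $Y$ has an equivalent $q$-norm for some $q>p$.
\end{itemize}
\end{theorem}

\begin{proof}
In view of Theorem~\ref{t: main}, we need only show that (ii) implies (iii). Let
$b_n$ be the supremum of $\norm{y_1+\dots+y_n}$ over $y_i$ in the unit ball of
$Y$. This sequence is nondecreasing and submultiplicative, and $b_n\le n^{1/p}$.

If the last inequality is strict for some $n$, then $b_n\le Cn^{1/s}$ for some
$s>p$ and all $n$. Take $q$ with $p<q<\min(s,1)$, and suppose that
$\sum\norm{y_i}^q\le1$. At most $2^{(k+1)q}$ of the $y_i$ have norm in
$(2^{-k-1},2^{-k}]$, so their sum has norm at most $C\,2^{-k(1-q/s)}$. Summing
the $p$-th powers over $k\ge0$ gives $\norm{\sum y_i}\le C$, which implies
(iii).

Otherwise $b_n=n^{1/p}$ for all $n$. Then there are disjoint sets $J_n$ of $n$
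positive integers and a contraction $U:\ell^p\to Y$ with
$\norm{U\one_{J_n}}\ge n^{1/p}/2$. The Kalton--Peck map
$\Omega x=x\log(\norm x/|x|)$ is quasilinear from the finitely supported
sequences in $\ell^p$ to $\ell^p$ \cite{KP}. A sequence of disjoint sets
$R_\alpha$ gives a complemented copy of $\ell^p$ in $H^p$. So by (ii) there is a
linear map $T$ with $\norm{U\Omega x-Tx}\le C\norm x$. Since $\Omega e_i=0$, we
have $\norm{Te_i}\le C$, whence $\norm{T\one_{J_n}}\le Cn^{1/p}$. But
$\norm{U\Omega\one_{J_n}}\ge(2p)^{-1}n^{1/p}\log n$, a contradiction.
\end{proof}

\begin{remark}
The restriction $p<1$ is needed. Indeed, $H^1(\BR^d)$ contains a complemented
copy of $\ell^1$, which is not a $K$-space \cite{K,Ri}.

A lower bound on $p$ is needed in case (c). On the line, the Coifman--Weiss
space, whose atoms are only required to have mean zero, is the classical
$H^p(\BR)$ for $1/2<p<1$. It is therefore a $K$-space in this range. We show
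that it is not one for $p=1/2$.

Let $f$ be a finite real combination of bounded atoms, and let $g$ be its
compactly supported primitive. Pairing $f$ with Lipschitz functions gives
$\norm g_1\le C\norm f_{H^{1/2}}$. The function $\phi(s)=s\log|s|$ satisfies
$|\phi(s+t)-\phi(s)-\phi(t)|\le C(|s|+|t|)$. Hence the following version of
Ribe's functional \cite{Ri} is quasilinear:
\[
\Omega f=\int\phi(g)-\phi\Bigl(\int g\Bigr).
\]
Set $g_n(x)=n(1-n|x|)_+$. Every translate of $g_n'/4$ is an atom, and $\Omega$
takes the value $\log n+\Omega g_1'$ on every translate of $g_n'$. If $\Omega$
were trivial, some linear functional $T$ would equal $\log n+O(1)$ on all these
translates. But
\[
g_1'=\sum_{k\in\BZ}n^{-1}g_1(k/n)\,g_n'(\cdot-k/n)
\]
is a finite convex combination of them. Thus $Tg_1'=\log n+O(1)$ for every $n$,
which is impossible.
\end{remark}

\end{document}
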